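# An analytic solution for elastic energy loss in a hydrodynamical background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytic treatment of the transport problem behind Monte Carlo models of elastic energy loss, keeping exact $2\to2$ kinematics, deflection, parton conversion and hard recoils. In spinor variables a massless collision is a linear rotation. With a cut-off on the scattering angle, this diagonalizes the collision operator for the full set of tree-level QCD amplitudes. It also gives the exact time-dependent distribution in energy, angle and species in a uniform Boltzmann plasma. For an arbitrary smooth hydrodynamical background, and also for the usual momentum-transfer cut-off, we expand the nuclear modification factor to any order in $T/p_T$, with an error estimate valid at finite fractional energy loss. For the angular cut-off, the leading term and the first non-eikonal correction are obtained in closed form to all orders in opacity.

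## I. Introduction

Elastic scattering was the first mechanism proposed for the quenching of hard partons [1], and the mean energy loss is known beyond logarithmic accuracy [2]. A steeply falling spectrum is sensitive to more than the mean. One collision can take a large share of the energy, deflect the parton, change its species or create a second hard parton. Auvinen, Eskola and Renk [3] included these effects in a Monte Carlo (MC) simulation with a hydrodynamical background. They computed the nuclear modification factor $R_{AA}$ and found that it depends strongly on the infrared cut-off. Later treatments of this problem are also numerical [4,5].

Analytic work has covered parts of it. Jackson and Peigné [6] resum multiple collisions with a hard-thermal-loop (HTL) rate, for a tagged parton of infinite energy in a uniform medium. Reference [7] gives the non-Gaussian momentum transfer to a heavy quark. Reference [8] keeps finite-energy kinematics in single gluon-gluon collisions. Flow and gradient corrections are known for broadening and radiation in a background field [9]. In kinetic theory, Denicol and Noronha [10] diagonalized the collision operator for a constant matrix element, which leads to three-term recurrences for the time evolution [11]. Special isotropic solutions with angle-dependent cross sections are also known [12]. We know of no exact diagonalization for the QCD amplitudes, and of no analytic $R_{AA}$ that retains all the effects simulated in Ref. [3].

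In this paper we obtain both. The spinor parametrization of two-body phase space that we use is known from work on the dilatation operator [13]. The new observation is that in a thermal medium it turns parton transport into a version of Kac's linear collision model [14]. Our use of Mellin moments follows cascade theory [15].

## II. The model

Following Ref. [3], we take the medium to be a gas of massless gluons and three quark flavours. Collisions are incoherent and are described at leading order with fixed $\alpha_s$, without final-state Bose or Pauli factors. The species are $g$ and $Q$, where $Q$ stands for all quarks and antiquarks.

### A. Hydrodynamics

The temperature $T(x)$ and flow $u^\mu(x)$ are given. Interactions take place in a space-time region of size $L$, at whose edge the rate constant $\kappa=\alpha_s^2/4\pi$ is switched off smoothly. Inside it, $T$ lies between fixed positive bounds, $u$ is bounded, and all fields are smooth on the scale $L$.

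For $R_{AA}$ we assume boost invariance over the range of starting rapidities. Partons start with a flat rapidity distribution and a spectrum $c_i\,p_T^{-n}$, $n>3$, above some minimum $p_T$. Brackets $\langle\cdots\rangle$ denote the average over production points and azimuth.

### B. Scattering rate in spinor variables

Write the hard and thermal momenta as $p^\mu=\lambda^\dagger\sigma^\mu\lambda$ and $k^\mu=\xi^\dagger\sigma^\mu\xi$, with $\lambda,\xi\in\mathbb C^2$. Then

$$s=4|\lambda_1\xi_2-\lambda_2\xi_1|^2,\qquad d^3k/k^0=(4/\pi)\,d^4\xi ,$$

where the phase of $\xi$ is integrated over. With $\bar z=1-z$, the outgoing partons are

$$\lambda'=\sqrt{\bar z}\,\lambda+\sqrt z\,\xi,\qquad \xi'=\sqrt{\bar z}\,\xi-\sqrt z\,\lambda. \tag{1}$$

This map preserves $\lambda\lambda^\dagger+\xi\xi^\dagger$, hence four-momentum, and it gives $t=-zs$. In the centre-of-mass frame take $\lambda\propto(1,0)$ and $\xi\propto(0,e^{i\phi})$. Then $\lambda'$ has $\sin^2(\theta^*/2)=z$ and azimuth $\phi$. The map is Lorentz covariant, so in every frame two-body phase space is $dz/8\pi$ times the average over the phase of $\xi$.

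For a parton of energy $E$ and one channel, the rate is therefore

$$E\,\Gamma=\kappa\int\frac{d^4\xi}{\pi^2}\,f\int_0^1dz\,S\,\frac{|\mathcal M|^2}{g_s^4}.$$

We consider two cut-off functions:

$$S_m=\theta\big(s\min(z,\bar z)-m^2\big),\qquad S_0=\theta\big(\min(z,\bar z)-z_0\big). \tag{2}$$

The first, with $m=s_mg_sT$, is the momentum cut-off of Ref. [3]. The second is a fixed cut-off on the angle. Both leave the rate of large-angle hard collisions unchanged.

### C. The transport equation

We follow both outgoing partons. The second spinor in Eq. (1) is distributed like the first with $z\leftrightarrow\bar z$. The collision operator acting on an observable $\varphi_i(p)$ is thus

$$(\mathcal L\varphi)_i=\kappa\sum_{b,j}\int\frac{d^4\xi}{\pi^2}f_b\int_0^1dz\,S\,\mathcal P^b_{ij}(z)\Big[\varphi_j\big(\sqrt{\bar z}\lambda+\sqrt z\xi\big)-\bar z\,\varphi_i(\lambda)\Big]. \tag{3}$$

Here $i$ is the incoming species, $b$ the thermal partner and $j$ an outgoing species. The matrices $\mathcal P^b$ contain the squared amplitudes and degeneracies, and are listed in Appendix A. The sum $\sum_j\mathcal P^b_{ij}$ is symmetric under $z\leftrightarrow\bar z$ and counts each collision twice, which explains the factor $\bar z$ in the loss term.

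Let $V_i(x,p)$ be the mean of $\sum\varphi$ over the final descendants of a parton at $(x,p)$. It obeys

$$p\cdot\partial V+\mathcal LV=0,\qquad V=\varphi\ \text{ after the medium has ended}. \tag{4}$$

Apart from the smooth edge, this differs from the default simulation of Ref. [3] in three ways.

- The time step in the fluid frame is the covariant $(u\cdot p/E)\Delta t$, rather than $\Delta t/\gamma$.
- Recoils are kept, which Ref. [3] found to make no significant difference above 5 GeV. Restricting the gain term to $z<1/2$ gives a leading-parton version, to which the same derivations apply.
- In Secs. III B–D, partons are discarded below an energy $E_{\min}$ that is a fixed, sufficiently large multiple of the temperature.

## III. Results

Averaging the Taylor series over the phase of $\xi$ keeps only terms with equal powers of $\xi$ and $\bar\xi$:

$$\overline{\varphi\big(\sqrt{\bar z}\lambda+\sqrt z\xi\big)}=\sum_{r\ge0}\frac{z^r}{(r!)^2}\big[(k\cdot K)^r\varphi\big](\bar zp),\qquad k\cdot K=(\xi\cdot\partial_\lambda)(\bar\xi\cdot\partial_{\bar\lambda}). \tag{5}$$

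Let $\mathbf v=\mathbf p/E$, and define $k^\pm=k^0\pm\mathbf k\cdot\mathbf v$ for any four-vector. At $\lambda=(\sqrt E,0)$ we have $|\xi_1|^2=k^+/2$ and $|\xi_2|^2=k^-/2$, while $2\bar\xi_1\xi_2$ is $\mathbf k_\perp$ written as a complex number. The chain rule gives

$$k\cdot K=\tfrac12k^+\,\partial_EE\,\partial_E+\tfrac12k^-\Big(\partial_E+\frac{\nabla_v^2}{E}\Big)+\mathbf k_\perp\cdot\nabla_v\,\partial_E , \tag{6}$$

where $\nabla_v$ acts on the unit sphere. Each $K$ lowers the degree in $p$ by one.

### A. Exact solution in a uniform plasma

**Spectrum.** With the cut-off $S_0$, the weight of $\xi$ in Eq. (3) does not depend on $\lambda$. By Eq. (5), $\mathcal L$ is then triangular on polynomials in $p^\mu$. It multiplies the part of highest degree $N$ by $-\kappa T^2\gamma(N)$, where

$$\gamma=\sum_bw_b\gamma^b,\qquad \gamma^b_{ij}(N)=\int_{z_0}^{1-z_0}dz\Big[\delta_{ij}\,\bar z\sum_{j'}\mathcal P^b_{ij'}-\bar z^N\mathcal P^b_{ij}\Big], \tag{7}$$

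and $w_b=\int d^4\xi\,f_b/(\pi^2T^2)$. The spectrum on polynomials therefore consists of the eigenvalues of these $2\times2$ matrices, each with multiplicity $(N+1)^2$. This holds for any distribution $f_b$ with finite moments, even an anisotropic one. Bose and Fermi statistics give $w_g=\pi^2/6$ and $w_Q=\pi^2/12$.

**Eigenfunctions.** For Boltzmann statistics $w_b=1$, and $\xi$ is Gaussian. In the plasma rest frame the average of Eq. (5) is $(e^{z\Delta}\varphi)(\bar zp)$, with $\Delta=2Tu\cdot K=TE\nabla_p^2$. If $\Phi$ is a homogeneous polynomial of degree $N$, then

$$\big(e^{z\Delta}e^{-\Delta}\Phi\big)(\bar zp)=\sum_r\frac{(-\bar z)^r}{r!}\,\bar z^{N-r}(\Delta^r\Phi)(p)=\bar z^N\big(e^{-\Delta}\Phi\big)(p).$$

So $e^{-\Delta}\Phi$ is an eigenfunction for every $z$ separately. Take $\Phi=E^{r+l}Y_{lm}$ and use $\Delta\Phi=Tr(r+2l+1)\Phi/E$. The finite series is a Laguerre polynomial, and with $\epsilon=E/T$,

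$$\mathcal L\,e_{rl}Y_{lm}=-\kappa T^2\gamma(r+l)\,e_{rl}Y_{lm},\qquad e_{rl}=\sqrt{\frac{r!}{(r+2l+1)!}}\;\epsilon^lL_r^{(2l+1)}(\epsilon). \tag{8}$$

These functions form a complete orthonormal set for the measure $\epsilon e^{-\epsilon}d\epsilon\,d\Omega$.

The linearized Boltzmann equation also subtracts the struck thermal parton, and we include this hole term in the present subsection. It is a thermal average of $\varphi$, so it vanishes on all eigenfunctions with $N\ge1$. It changes only $\gamma(0)$, which is given in Appendix A.

As a check, a constant $|\mathcal M|^2$ gives the eigenvalues $-\frac{|\mathcal M|^2T^2}{128\pi^3}\frac{N-1}{N+1}$ for $N\ge1$. These agree with Ref. [10], including the normalization.

**Time evolution.** Measure time in units of $1/(\kappa T)$ and let $\omega>0$ be the Laplace variable. The distribution summed over positions follows from the inverse of $\omega\epsilon+\gamma$. The Laguerre recurrence is

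$$\epsilon\,e_{rl}=2(r+l+1)e_{rl}-\rho_{r+1}e_{r+1,l}-\rho_re_{r-1,l},\qquad \rho_r=\sqrt{r(r+2l+1)} .$$

For each $l$ the operator is therefore block tridiagonal, with diagonal blocks $A_r=2\omega(r+l+1)+\gamma(r+l)$. Define the matrix continued fractions

$$U_r=\big(A_r-\omega^2\rho_{r+1}^2U_{r+1}\big)^{-1},\qquad \tilde U_r=\big(A_r-\omega^2\rho_r^2\tilde U_{r-1}\big)^{-1}.$$

The second terminates because $\rho_0=0$. Block elimination gives the inverse $G^{(l)}$:

$$G_{rr}=\big(U_r^{-1}+\tilde U_r^{-1}-A_r\big)^{-1},\qquad G_{rr'}=\begin{cases}\omega\rho_rU_r\,G_{r-1,r'},&r>r',\\ \omega\rho_{r+1}\tilde U_r\,G_{r+1,r'},&r<r'.\end{cases}$$

A parton of species $i$ and energy $\epsilon_0T$ thus produces partons of species $j$, at an angle $\theta$ to its initial direction, according to

$$\boxed{\int_0^\infty dt\,e^{-\omega t}\frac{dN_{ij}}{d\epsilon\,d\Omega}=\epsilon^2e^{-\epsilon}\sum_l\frac{2l+1}{4\pi}P_l(\cos\theta)\sum_{r,r'}e_{rl}(\epsilon_0)\big[G^{(l)}_{rr'}(\omega)\big]_{ij}\,e_{r'l}(\epsilon).} \tag{9}$$

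The sums are understood as distributions in the initial and final momenta. Equation (9) holds for all energies, angles and times, from the first collision to thermalization.

To see that $U_r$ converges, note that $\gamma(N)$ is symmetric for the species weights $(16,36)$. Its off-diagonal entries are negative. Its row sums vanish for $N\le1$ and are positive and increasing for $N\ge2$. Hence $\gamma\ge0$, and $\gamma$ is bounded away from zero outside the finite-dimensional space $N\le1$. On that space $\omega\epsilon$ is positive definite, so the quadratic form of $\omega\epsilon+\gamma$ is coercive. Polynomials are dense in its domain. The truncated fractions are Galerkin approximations and therefore converge.

The solution extends to the three-dimensional Hubble flow $u^\mu=x^\mu/\tau$, $T=T_0\tau_0/\tau$. There $\epsilon=u\cdot p/T$ is constant between collisions, and the collision probability is proportional to $\kappa T\,d\tau/\epsilon$. The distribution in $\epsilon$ is thus the $l=0$ term of Eq. (9), with $t=\kappa T_0\tau_0\ln(\tau/\tau_0)$.

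### B. General hydrodynamical background

We now allow either cut-off and use Bose and Fermi distributions, $f_b=\sum_{\nu\ge1}(\pm1)^{\nu-1}e^{-\nu u\cdot k/T}$. Work in the fluid frame with the axis along $\mathbf p$. For each $\nu$, the variables $|\xi_1|^2$ and $|\xi_2|^2$ are independent and exponentially distributed, with mean $T/\nu$. Since $s=4(u\cdot p)|\xi_2|^2$, the cut-off $S_m$ is the condition

$$|\xi_2|^2\ge yT,\qquad y=\frac{m^2}{4T\,(u\cdot p)\min(z,\bar z)} .$$

This condition multiplies the weight by $e^{-\nu y}$ and shifts $|\xi_2|^2$ by $yT$. With $\Lambda^b_a(y)=\pm\mathrm{Li}_a(\pm e^{-y})$, we obtain

$$\int\frac{d^4\xi}{\pi^2}f_bS=T^2\Lambda_2^b,\qquad \int\frac{d^4\xi}{\pi^2}f_bS\,k^\mu=T^3X_b^\mu,\qquad X_b^\mu=2u^\mu\Lambda^b_3+\Big(2u^\mu-\frac{p^\mu}{u\cdot p}\Big)y\Lambda_2^b .$$

For $S_0$, set $y=0$ and restrict $z$ to $[z_0,1-z_0]$.

Let $\mathcal L_r$ be the contribution of the $r$th term of Eq. (5), with the loss term included in $\mathcal L_0$. The first two are

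$$(\mathcal L_0\varphi)_i=\kappa T^2\sum_{b,j}\int dz\,\Lambda^b_2\,\mathcal P^b_{ij}\big[\varphi_j(\bar zp)-\bar z\varphi_i(p)\big],$$

$$(\mathcal L_1\varphi)_i=\kappa T^3\sum_{b,j}\int dz\,z\,\mathcal P^b_{ij}\,X_b\cdot(K\varphi_j)(\bar zp). \tag{10}$$

Define successive approximations by

$$(p\cdot\partial+\mathcal L_0)V^{(r)}=-\sum_{r'=1}^r\mathcal L_{r'}V^{(r-r')}, \tag{11}$$

with final data $\varphi$ for $r=0$ and zero otherwise. Since $\mathcal L_0$ does not change the direction, each step is a one-dimensional problem on a straight ray.

**Accuracy.** *Let $\varphi$ be a fixed smooth function of $\mathbf p/p_*$, with compact support away from zero. For either cut-off and every $M$, the yield computed from $V^{(0)}+\dots+V^{(M-1)}$ differs from the exact yield by at most $C_M(T/p_*)^M$ times the $pp$ yield at momenta of order $p_*$. The constant $C_M$ stays bounded as $L$ grows with $p_*$, provided that $\kappa T^2L\ln(p_*/T)/p_*$ stays bounded.*

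The proof is in Appendix B. The last quantity measures the mean fractional energy loss. The expansion therefore allows arbitrarily many collisions and a suppression of order one.

### C. The nuclear modification factor

Take $\varphi$ to be a smooth bin $F(p_T)$ times a rapidity window. By boost invariance, derivatives of the window integrate to zero over the starting rapidity. We may thus start the parton at midrapidity and use $\varphi=F(p_T)$. The formulas for $R_{AA}$ below hold after averaging over such a bin.

Transposing $\mathcal L_0$ gives the evolution of the leading-order spectrum along the ray:

$$\frac{\partial\mathcal N_j(E)}{\partial t}=\frac{\kappa T^2}{E}\sum_{b,i}\int dz\Big[\Lambda^b_2(\bar zy)\,\mathcal N_i(E/\bar z)\,\mathcal P^b_{ij}-\bar z\,\Lambda_2^b(y)\,\mathcal N_j(E)\,\mathcal P^b_{ji}\Big]. \tag{12}$$

By Eq. (11), the first correction to the yield is

$$\Big\langle\int dt\int\frac{dE}{E}\sum_i\mathcal N_i\,\big(\mathcal L_1V^{(0)}\big)_i\Big\rangle . \tag{13}$$

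For the cut-off of Ref. [3], Eqs. (12) and (13) determine $R_{AA}$ up to $O(T^2/p_T^2)$.

For the angular cut-off both can be evaluated. Let $W=\int\kappa T^2dt$ along the ray, and let $W_<$ and $W_>$ be its parts before and after time $t$. Define

$$\Pi_r(N)=\gamma(N)\gamma(N+1)\cdots\gamma(N+r-1),\qquad \Pi_0=1,$$

$$\beta(N)=\sum_b\Lambda^b_3(0)\int dz\,z\bar z^N\mathcal P^b=\sum_b\Lambda_3^b(0)\big[\gamma^b(N+1)-\gamma^b(N)\big].$$

The right-hand side of Eq. (12) maps a row vector $cE^{-N}$ to $-\kappa T^2c\,\gamma(N)E^{-N-1}$. Iteration gives

$$\mathcal N=\sum_r\frac{(-W_<)^r}{r!}\,c\,\Pi_r(n)\,E^{-n-r}.$$

Insert the $r$th term in Eq. (13), and use Eq. (6) with $X_b=2u\Lambda_3^b(0)$. There are four steps.

1. The $z$ integral produces $\beta(n+r)E^{-n-r-1}$.
2. Integration by parts replaces $\partial_E$ by $(n+r+1)/E$, and $\partial_EE\partial_E$ by $(n+r+1)^2/E$.
3. The term of $V^{(0)}$ with $r'$ factors of $\mathcal L_0$ supplies $(-W_>/E)^{r'}\,\Pi_{r'}(n+r+2)/r'!$.
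4. At midrapidity $\nabla_vF=0$ and $\nabla_v^2F=-E\partial_EF$. After integration by parts the latter gives $-(n+r+r'+1)$, which combines with the $\partial_E$ in the $k^-$ term to give $-r'$.

The result for species $j$ is

$$\boxed{\begin{aligned}c_jR^j_{AA}={}&\sum_{r\ge0}\frac{(-1)^r\langle W^r\rangle}{r!\,p_T^r}\big[c\,\Pi_r(n)\big]_j\\&+\sum_{r,r'\ge0}\frac{(-1)^{r+r'}\langle W_{rr'}\rangle}{r!\,r'!\,p_T^{r+r'+2}}\big[c\,\Pi_r(n)\,\beta(n+r)\,\Pi_{r'}(n+r+2)\big]_j+O\Big(\frac{T^2}{p_T^2}\Big),\end{aligned}} \tag{14}$$

where

$$W_{rr'}=\int dt\,\kappa T^3\,W_<^r\Big[(n+r+1)^2u^++u^-\big(\nabla_v^2-r'\big)+2(n+r+1)\,\mathbf u_\perp\cdot\nabla_v\Big]W_>^{r'} . \tag{15}$$

The derivative $\nabla_v$ rotates the remaining part of the ray about the point reached at time $t$. Both series converge for every $W/p_T$, because $\gamma(N)$ and $\beta(N)$ are bounded for $N\ge0$.

The first line of Eq. (14) contains all energy-loss fluctuations, conversions and recoils at leading power. It depends on the medium only through $W$, and not on the flow velocity. The three terms of Eq. (15) describe thermal energy gain, deflection into paths of different opacity, and the coupling of transverse flow to gradients.

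### D. Cut-off dependence

For the cut-off of Ref. [3], the first order in opacity also has a closed form. In Eq. (12), do the $z$ integral at fixed $s$, with $z_0=m^2/s$ and $\ell=\ln(s/m^2)$.

The parent in the gain term has energy $E/\bar z$, so its lower limit is $z_0/(1+z_0)$. This adds to the gain the coefficient $a_j$ of $1/z^2$ in $\mathcal P^b_{jj}$, namely $a_g=72$ and $a_Q=32$. Averaging over $|\xi_2|^2$ then replaces $\ell$ by

$$\ell_g=\ln\frac{4p_TTu^-}{m^2}-\gamma_E+\frac{\zeta'(2)}{\zeta(2)},\qquad \ell_Q=\ell_g+\ln2$$

for thermal gluons and quarks respectively. The neglected terms are $O(\min(1,z_0))$, up to logarithms in the region $s\lesssim m^2$, and they average to $O(\ln^2p_T/p_T)$. At fixed $L$,

$$R^j_{AA}=1-\frac1{p_T}\Big\langle\int dt\,\kappa T^2\sum_bw_b\Big[\sum_i\frac{c_i}{c_j}\gamma^b_{ij}(n;\ell_b)-a_j\Big]\Big\rangle+O\Big(\frac{\ln^2p_T}{p_T^2}\Big). \tag{16}$$

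In the sum over species the conversion logarithms cancel. By Eq. (A3), at this order,

$$\frac{\partial R_{AA}}{\partial\ln s_m}=\frac{\pi^2n\langle W\rangle}{2p_T}\,\frac{72c_g+32c_Q}{c_g+c_Q}. \tag{17}$$

Reference [3] expected the dependence on $s_m$ to fade once the cut-off reached sufficiently forward angles. Equation (17) shows that at this order each halving of $s_m$ adds the same suppression. This is Bjorken's Coulomb logarithm [1]. Its relative effect is enhanced for a steep spectrum, because it enters $\gamma(n)$ in the combination $\ell-H_n$, where $H_n$ is the harmonic number.

## IV. Discussion

For the momentum cut-off, the three-dimensional MC problem is reduced to equations on straight rays, to any order in $T/p_T$. For the angular cut-off, Eq. (9) solves the uniform problem exactly, and Eq. (14) gives $R_{AA}$ in any smooth boost-invariant background. These formulas can also serve as benchmarks for simulations such as those of Refs. [3–5].

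The results have definite limits. Equation (9) requires the angular cut-off and Boltzmann statistics. A fixed $z_0$ can be matched to the Coulomb logarithm at one energy, but does not reproduce its growth with energy. The expansion of Sec. III B is asymptotic, and we have not computed the constants $C_M$. Equation (15) shows that its corrections grow with $n$, so it should be used with care at the lowest RHIC momenta. HTL screening and final-state statistical factors, which Ref. [6] includes at infinite energy, are absent here, as is radiation. We have made no numerical comparison with data.

## Appendix A: Analytical expressions for the rate matrices

Insert $t=-zs$ and $u=-\bar zs$ in the tree-level amplitudes, Eqs. (A-1)–(A-8) of Ref. [3], and sum over channels. The degeneracies are 16 for gluons and 6 for each quark or antiquark flavour. With rows and columns ordered as $(g,Q)$,

$$\mathcal P^g=\begin{pmatrix}72h_1&36h_3\\16\bar h_2&16h_2\end{pmatrix},\qquad \mathcal P^Q=\begin{pmatrix}36h_2&36\bar h_2\\16h_3&16h_4\end{pmatrix}, \tag{A1}$$

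where $\bar h_2(z)=h_2(\bar z)$ and

$$h_1=3-z\bar z+\frac{\bar z}{z^2}+\frac z{\bar z^2},\qquad h_2=(1+\bar z^2)\Big(\frac1{z^2}+\frac4{9\bar z}\Big),$$

$$h_3=(z^2+\bar z^2)\Big(\frac4{9z\bar z}-1\Big),\qquad h_4=\frac{1+\bar z^2}{z^2}+\frac{1+z^2}{\bar z^2}+z^2+\bar z^2-\frac13 .$$

The constant in $h_4$ comes from the $qq$ and $q\bar q$ interference terms, through $\bar z^2/z+z^2/\bar z-1/(z\bar z)=-3$.

Let $h(N)=\int_{z_0}^{1-z_0}\bar z^Nh\,dz$ and $\ell=\ln(1/z_0)$. For small $z_0$ the moments of $1/z$ and $1/z^2$ are

$$I_N=\ell-H_N,\qquad J_N=z_0^{-1}-1-N(\ell-H_N+1).$$

Set $D_N=1/(N-1)$ for $N>1$, and $D_1=\ell$. Up to terms that vanish as $z_0\to0$,

$$\begin{aligned}
h_1(N)&=J_{N+1}+D_N-\tfrac1N+\tfrac3{N+1}-\tfrac1{(N+2)(N+3)},\\
h_2(N)&=J_N+J_{N+2}+\tfrac49\big(\tfrac1N+\tfrac1{N+2}\big),\\
\bar h_2(N)&=2D_N-\tfrac2N+\tfrac1{N+1}+\tfrac49\big[I_N+\tfrac1{(N+1)(N+2)}\big],\\
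h_3(N)&=\tfrac49\big[I_{N+1}+\tfrac1{N(N+1)}\big]-\tfrac1{N+1}+\tfrac2{(N+2)(N+3)},\\
h_4(N)&=J_N+J_{N+2}+2D_N-\tfrac2N+\tfrac5{3(N+1)}-\tfrac2{(N+2)(N+3)}.
\end{aligned} \tag{A2}$$

In $\gamma^b_{ij}(N)=\delta_{ij}\sum_{j'}\mathcal P^b_{ij'}(1)-\mathcal P^b_{ij}(N)$ the terms $1/z_0$ cancel. For both $b$ and for $N>1$,

$$\frac{\partial\gamma^b}{\partial\ell}=\begin{pmatrix}72N+16&-16\\-\frac{64}9&32N+\frac{64}9\end{pmatrix}. \tag{A3}$$

The term $32N$ reproduces the known leading-logarithmic quark energy loss, $2\pi\alpha_s^2T^2\ell$ per unit time.

With holes included, only $gg\leftrightarrow q\bar q$ changes the numbers of gluons and quarks. In the Boltzmann plasma this gives

$$\gamma(0)=h_3(0)\begin{pmatrix}36&-36\\-16&16\end{pmatrix}.$$

## Appendix B: Error estimate

We use a typical temperature as the unit of energy. Constants $C$ are independent of $p_*$ and $L$, given that $L\ln p_*/p_*$ is bounded.

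Consider functions that vanish for $E<\delta p_*$, with $\delta>0$ fixed by the support of $\varphi$. Every $\mathcal L_r$ preserves this property. Let $\|\psi\|_q$ be the supremum of $\psi$ and of its derivatives up to order $q$ under $E\partial_E$, $\nabla_v$ and $L\nabla_x$.

**1. Size of the operators.** The thermal moments in $\mathcal L_r$ are sums over $\nu$ of $\nu^{-2-r}e^{-\nu y}$ times polynomials in $\nu y$, with smooth coefficients. They and their derivatives are bounded, and they cut off the $z$ integral at $z,\bar z\sim1/E$. For $S_0$ the range of $z$ is already bounded away from both ends.

At $z\to0$, only the diagonal entries of $\mathcal P^b$ behave as $1/z^2$. They multiply a bracket that is $O(z)$ in $\mathcal L_0$, and an explicit power of $z$ in the other $\mathcal L_r$. This region thus gives at most $\ln E$.

At $z\to1$, the loss term again gives $\ln E$. The gain term is restricted to $\bar z\ge\delta p_*/E$ and gives at most $CE/p_*$. Each $K$ supplies a factor $1/p_*$. Therefore

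$$\|\mathcal L_r\psi/E\|_q\le C\,p_*^{-r-1}\ln p_*\;\|\psi\|_{q+\max(1,2r)} . \tag{B1}$$

The same bound holds when the thermal weights are differentiated, since gain and loss share the same weight.

**2. Size of the approximations.** The operator $p\cdot\partial+\mathcal L_0$ describes a branching process on a straight ray, in which only partons above $\delta p_*$ contribute. Collisions that leave two such partons occur at a rate below $C/p_*$. Their mean number is thus at most $e^{CL/p_*}\le C$, and the propagator is bounded in the supremum norm.

Differentiating the equation $q$ times gives the same equation with a source. By Eq. (B1), this source is bounded by $C(1/L+\ln p_*/p_*)\|V^{(0)}\|_q$. Gronwall's inequality gives $\|V^{(0)}\|_q\le C$. Induction in Eq. (11) then gives

$$\|V^{(r)}\|_q\le Cp_*^{-r}\qquad\text{for all }q. \tag{B2}$$

**3. Residual.** Derivatives of $\psi$ of order $2r$ in $\lambda$ are bounded everywhere by $Cp_*^{-r}\|\psi\|_{2r}$. Stopping Eq. (5) after $r$ terms therefore leaves a remainder below $C(k^0/p_*)^r\|\psi\|_{2r}$.

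The collision rate weighted with any power of $k^0$ is bounded. For $S_m$ this follows from $\sigma\le C/m^2$, and for $S_0$ from $E\ge E_{\min}$. Together with Eq. (B2), this shows that $V^{(0)}+\dots+V^{(M'-1)}$ solves Eq. (4), divided by $E$, with a residual below $Cp_*^{-M'}$ at all momenta.

**4. Propagation of the residual.** The error in $V$ is at most the residual times the mean total time that all descendants spend in the medium. For $\varphi=E^2$ the series (5) terminates, and

$$(\mathcal LE^2)_i=-\kappa\Big[T^2E^2\sum_{b,j}\int dz\,z\bar z\,\Lambda_2^b\mathcal P^b_{ij}+O(E\ln E)\Big].$$

This is non-positive above a sufficiently large fixed $E_{\min}$. The mean of $\sum E^2$ then cannot grow. A parton of energy $E_0$ has on average at most $E_0^2/E_{\min}^2$ descendants at any time, and the error in $V$ is below $CLE_0^2p_*^{-M'}$.

Integration over the initial spectrum converges for $n>3$ and gives at most $Cp_*^{1-M'}$. The $pp$ yield in the bin is of order $p_*^{1-n}$. Choosing $M'\ge M+n$ makes the relative error $O(p_*^{-M})$.

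Finally, the terms $V^{(r)}$ with $M\le r<M'$ vanish below $\delta p_*$ and obey Eq. (B2). They too contribute $O(p_*^{-M})$ relative to the $pp$ yield, and can be dropped. This proves the statement of Sec. III B.
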